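\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}} \def\fe{\end{equation}}
\def\A{{\cal A}} \def\B{{\cal B}}
\def\eb{{\bf e}} \def\fb{{\bf f}} \def\gb{{\bf g}}
\def\hb{{\bf h}} \def\lb{{\bf l}}
\def\tr{{\rm tr}}
\def\head#1{\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}

\title{\Large Rigidity of the Micro-Anthropic Principle\\ for Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
The anthropic principle began as a rule giving equal prior weight to comparable observers. Carter refined it for quantum theory by postulating that the weight of a perception is its Born probability multiplied by the logarithm of the number of channels, all of equal rank, available to the observer. It is shown here that both factors follow from one requirement on non-negative weights: two separate observers should carry about the same total weight whether they are counted as two or as one. The only alternative is that the weights grow less than logarithmically. No quantum state and no continuity are assumed. The discrepancy may be as large as $\eta(S)$ for observers of joint capacity $S$, provided that $\int^\infty\eta(S)\,{\rm d}S/S^2$ converges, and this condition is shown to be necessary. For a bounded discrepancy the law extends to channels of arbitrary rank, with an error independent of their number. For zero discrepancy all solutions are found, together with the largest departure from Born's rule that they allow.

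\head{1. Introduction.}

A theory containing several observers makes no prediction for someone uncertain of their own identity until it is supplemented by a weighting of the possible perceptions. The micro-anthropic principle of Carter~\cite{C04,C05} provides such a weighting. If the perceptions open to an observer correspond to $n$ orthogonal projections $e_i$ of equal rank, and $\rho$ is the probability operator, it prescribes the weight
\be w(e_i)=\alpha\,\tr\{\rho\, e_i\}\,\ln n\, , \label{carter}\fe
with a universal constant $\alpha$. The purpose of this article is to derive that prescription, to extend it to unequal ranks, and to determine how far its premise can be relaxed before it fails.

Formula (\ref{carter}) was proposed as an ansatz, motivated by Dyson's suggestion~\cite{Dyson} that experience be measured by the information processed. Later treatments have left the weighting open. Carter~\cite{C12} works with an anthropic quotient that has to be estimated for each kind of observer. Page~\cite{Page} allows a free intrinsic weight for each perception, doubts that information processing is enough to fix it, and also considers weights that are nonlinear in the state. Derivations of Born's rule in the tradition of Gleason~\cite{Gleason} concern only the factor $\tr\{\rho\,e_i\}$. As Zhang~\cite{Zhang} has stressed, they rely on additivity over exclusive alternatives, which the weights (\ref{carter}) do not possess.

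The closest mathematical work belongs to the axiomatic theory of entropy, in the line of Chaundy and McLeod~\cite{CM}. Paszkiewicz and Sobieszek~\cite{PS1,PS2} classified the functions of a partition that are exactly additive for independent partitions. Their quantum theorem concerns bounded continuous functions, with independence defined by a given density operator $\rho_0$. It expresses them as a function of the numbers $\tr\{\rho_0e_i\}$ plus a term $\sum_i\tr\{\mu e_i\}\log\tr\{\rho_0e_i\}$, with $\mu$ traceless and Hermitian. Sobieszek~\cite{Sob} treated the classical case without continuity. The appearance of a linear functional multiplying a logarithm is thus due to these authors. Their results require exact additivity, however, and concern totals rather than the weights of individual outcomes. Approximate additivity is a separate problem: even for scalar equations of this type, the survey~\cite{GM} records stability in the Shannon case as open. (I assume positivity and allow any number of outcomes, so I do not claim to settle that question.)

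What is established here is that approximate additivity over separate observers, together with positivity, determines the weights of the individual perceptions up to a controlled error. It produces the probability operator as well as the logarithm, and it does so up to a sharp threshold for the allowed discrepancy. The complete statement is in Section 6. The only substantial theorem needed for its proof is Gleason's.

\head{2. Eventualities and separate sensors.}

An {\it eventuality} will mean an orthogonal projection on a finite dimensional complex Hilbert space. As in~\cite{C05}, no largest such space is supposed to exist. A model can always be enlarged by a tensor product with a {\it spare register}, each $e$ being identified with $e\otimes I$. For definiteness, take the union of the matrix algebras on spaces of dimension $1!,\,2!,\,3!,\ldots$, each embedded in the next in this way. The relative rank of $e$, and its information content when $e\neq0$, namely
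\be \tau(e)={\tr\{e\}\over\tr\{I\}}\, ,\qquad s(e)=\ln{1\over\tau(e)}\, ,\fe
are unaffected by enlargement. A {\it state} $\rho$ is a positive linear functional on this union with $\rho(I)=1$. In each model it has the usual form $\rho(e)=\tr\{\rho\,e\}$ for a probability operator.

A {\it family} is a finite non-empty set of mutually orthogonal non-zero eventualities. A family with sum $I$ is an {\it observable}, and its members are its {\it channels}. It is {\it uniform} if they all have the same rank. The {\it depth} $d(\A)$ of a family $\A$ with sum $E$ is the largest value taken by $s$ on its members and, if $E\neq I$, on $I-E$. For a uniform observable with $n$ channels the depth is just the capacity $\ln n$.

Two observables $\eb=\{e_i\}$ and $\fb=\{f_j\}$ will be called {\it separate} if
\be e_if_j=f_je_i\, ,\qquad \tau(e_if_j)=\tau(e_i)\,\tau(f_j)\fe
for all $i,j$. This is how observables of sensors on different tensor factors are related. The condition is kinematic, and allows the readings of the sensors to be correlated to any degree. The joint observable $\eb\times\fb=\{e_if_j\}$ has depth $d(\eb)+d(\fb)$.

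A {\it $k$-subdivision} of a family is obtained by splitting every member into $k$ orthogonal parts of equal rank. A spare register always provides one. Any $k$-subdivision $\{e_{ij}\}$ of an observable $\eb$ has the form $\eb\times\fb$, where the sums $f_j=\sum_ie_{ij}$ make up a uniform $k$-channel observable separate from $\eb$.

\head{3. The amalgamation rule.}

A {\it weighting} is any function $w$ from eventualities to non-negative real numbers, with $w(0)=0$. Net probabilities are obtained by dividing by the sum of the weights of all the perceptions in the model. This definition contains two assumptions, both familiar from Gleason's theorem. The weighting is available whichever eventualities turn out to be perceptions, and the weight of an eventuality does not depend on which others are chosen to complete an observable. For any function $g$ of eventualities I shall write $g[\A]$ for its sum over a family $\A$, so that $w[\eb]$ is the total weight of an observer with channels $\eb$.

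The division of the world into observers is to some extent conventional. Two cerebral hemispheres can be described as two sensors or as one, and so can two successive moments recorded in different parts of a memory. The odds of being a third party should not depend much on that choice. I therefore postulate the {\it amalgamation rule}: for all separate observables,
\be \big|\,w[\eb\times\fb]-w[\eb]-w[\fb]\,\big|\leq\eta\big(d(\eb)+d(\fb)\big)\, , \label{rule}\fe
where the {\it tolerance} $\eta$ is a non-negative, non-decreasing function on $[0,\infty)$. The choice $\eb=\fb=\{I\}$ shows that $w(I)\leq\eta(0)$.

Except in Section 9, the tolerance will be supposed to satisfy
\be \int_1^\infty\eta(t)\,{{\rm d}t\over t^2}<\infty\, . \label{cond}\fe
This admits constants, all powers $t^\beta$ with $0<\beta<1$, and even growth like $t/(\ln t)^2$. Errors will be expressed, for $S>0$, by
\be \widehat\eta(S)=4S\int_{4S}^\infty\eta(t)\,{{\rm d}t\over t^2}\, .\fe
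One has $\eta(4S)\leq\widehat\eta(S)=o(S)$ as $S\to\infty$. If $\eta$ is a constant $\varepsilon$, then $\widehat\eta=\varepsilon$ too.

Since $s(e_if_j)=s(e_i)+s(f_j)$ for separate observables, the weighting
\be w(e)=\alpha\,\rho(e)\,s(e) \label{law}\fe
obeys the rule with $\eta=0$ for every state $\rho$. For uniform observables it reduces to (\ref{carter}). The task is to prove a converse.

\head{4. Subdivision of channels.}

The first consequence of the rule is a form of mediocrity. Any two uniform $k$-channel observables $\fb$ and $\gb$ satisfy
\be \big|\,w[\fb]-w[\gb]\,\big|\leq4\,\eta(2\ln k)\, . \label{med}\fe
To see this, take a uniform $k$-channel observable $\hb$ on a spare register. Following a device used in~\cite{PS1}, form the observable $\lb$ with channels $l_c=\sum_af_ah_{c-a}$, the indices being read modulo $k$. As $f_al_c=f_ah_{c-a}$, it is separate from $\fb$, and likewise from $\hb$, and $\fb\times\lb=\hb\times\lb$. Two applications of (\ref{rule}) give $|w[\fb]-w[\hb]|\leq2\eta(2\ln k)$. The same holds for $\gb$, which proves (\ref{med}).

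If $\A'$ is a $k$-subdivision of $\A$, call $w[\A']-w[\A]$ a {\it $k$-gain} of $\A$. Consider $k$-gains $\gamma_1,\gamma_2$ of two families with the same sum $E$, and suppose that both depths, and also $\ln k$, are at most $S$. Then
\be |\gamma_1-\gamma_2|\leq6\,\eta(2S)\, . \label{gain}\fe
Indeed, complete each family to an observable by appending $I-E$. Subdivide this extra member in the same way in both cases, with gain $\gamma$ say. (If $E=I$, append nothing and put $\gamma=0$.) The subdivided observables are then joint observables with uniform $k$-channel partners $\fb_1$ and $\fb_2$. The rule gives $|\gamma_a+\gamma-w[\fb_a]|\leq\eta(2S)$ for $a=1,2$, and (\ref{gain}) follows from (\ref{med}).

The tolerance can now be removed by the doubling method of Hyers~\cite{Hyers}. Let $\A$ have sum $E$, let $k\geq2$, and let $d(\A)$ and $\ln k$ be at most $S$. Start with any $k$-subdivision $\A_0$ of $\A$, and let $\A_{j+1}$ be a $k^{2^j}$-subdivision of $\A_j$. Then $\A_j$ is a $k^{2^j}$-subdivision of $\A$, with depth at most $2^{j+1}S$. Put $g_j=w[\A_j]-w[\A]$. Both $g_j$ and $g_{j+1}-g_j$ are $k^{2^j}$-gains of families with sum $E$, so (\ref{gain}) gives
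\[ |g_{j+1}-2g_j|\leq6\,\eta(2^{j+2}S)\, .\]
Since $\int_T^{2T}\eta(t)\,{\rm d}t/t^2\geq\eta(T)/2T$, we have
\[ \sum_{j\geq0}2^{-j-1}\eta(2^{j+2}S)\leq\widehat\eta(S)\, .\]
Hence $2^{-j}g_j$ converges to a limit that lies within $6\widehat\eta(S)$ of $g_0$.

By (\ref{gain}), and because $\eta(t)=o(t)$, the same limit is obtained from {\it any} sequence of $k^{2^j}$-gains of families with sum $E$ and depth $O(2^j)$. It therefore depends only on $k$ and $E$, and can be denoted by $L_k(E)$. With $L_1=0$ and $L_k(0)=0$, the conclusion is that every $k$-subdivision satisfies
\be \big|\,w[\A']-w[\A]-L_k(E)\,\big|\leq6\,\widehat\eta(S)
\qquad\hbox{if }\ d(\A)\leq S,\ \ \ln k\leq S\, . \label{sub}\fe

\head{5. Emergence of the probability operator and the logarithm.}

The freedom in the choice of gains shows that, for orthogonal $E$ and $F$,
\be L_k(E)\geq0\, ,\quad L_k(E+F)=L_k(E)+L_k(F)\, ,\quad L_{kl}(E)=L_k(E)+L_l(E)\, . \label{props}\fe
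The first relation holds because every gain of the family $\{E\}$ is at least $-w(E)$. The second holds because a gain of $\{E,F\}$ is the sum of gains of $\{E\}$ and $\{F\}$. The third holds because a $k^{2^j}$-subdivision followed by an $l^{2^j}$-subdivision is a $(kl)^{2^j}$-subdivision, the intermediate family having depth $O(2^j)$.

These relations would still allow an independent $L_p$ for each prime $p$. What excludes this is a second use of positivity, which yields
\be L_k(E)\leq L_l(E)\qquad\hbox{for }\ 2\leq k<l\, . \label{mono}\fe
To prove it, put $K=k^m$ and $M=l^m$, and split $E\neq0$ into $M$ parts of equal rank. Discard fewer than $K$ of them so as to leave a multiple of $K$, choosing for this purpose the parts with the smallest values of $L_k$. By (\ref{props}), the sum $E'$ of the remaining parts satisfies
\[ L_k(E')\geq(1-K/M)\,L_k(E)\, .\]
Group the remaining parts into bunches of $K$. The sums of the bunches form a family with sum $E'$ and depth at most $S=d(\{E\})+\ln M$, and the remaining parts are a $K$-subdivision of it. Since the bunches have non-negative weight, (\ref{sub}) shows that the remaining parts weigh at least $mL_k(E')-6\widehat\eta(S)$ in total. On the other hand, they weigh no more than all $M$ parts, to which (\ref{sub}) also applies. Thus
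\[ m\,(1-K/M)\,L_k(E)-6\widehat\eta(S)\ \leq\ w(E)+m\,L_l(E)+6\widehat\eta(S)\, .\]
Divide by $m$ and let $m\to\infty$. As $K/M\to0$ and $\widehat\eta(S)=o(m)$, this gives (\ref{mono}).

The next step is the standard one for monotone additive arithmetic functions. If $2^a\leq k^m<2^{a+1}$, then $aL_2\leq mL_k\leq(a+1)L_2$. Letting $m\to\infty$ gives
\be L_k(E)=\omega(E)\ln k\, ,\qquad \omega=L_2/\ln2\, .\fe
Now Gleason's theorem~\cite{Gleason} states that, in finite dimension at least three, a non-negative function of projections that is additive on orthogonal pairs is given by the trace against a unique positive operator. By (\ref{props}) it applies to $\omega$ in every sufficiently large model, and uniqueness makes the results consistent under enlargement. Hence $\omega=\alpha\rho$, where $\alpha=\omega(I)\geq0$ and $\rho$ is a state.

It remains to control the {\it residual}
\be \delta(e)=w(e)-\alpha\,\rho(e)\,s(e)\, ,\qquad \delta(0)=0\, . \label{res}\fe
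A $k$-subdivision raises the sum of $\omega(e)s(e)$ over a family by exactly $\omega(E)\ln k$. Thus (\ref{sub}) and the positivity of $w$ take the form
\begin{align}
\big|\,\delta[\A']-\delta[\A]\,\big|&\leq6\,\widehat\eta(S)
\qquad\hbox{if }\ d(\A)\leq S,\ \ \ln k\leq S\, , \label{inv}\\
\delta(e)&\geq-\alpha\,s(e)\, . \label{low}
\end{align}

\head{6. Micro-anthropic principle: the entropic law.}

The result can now be stated in full.

\medskip\noindent
{\bf Theorem.} {\it Let $w$ be a weighting that obeys the amalgamation rule (\ref{rule}), with a tolerance satisfying (\ref{cond}). There is a unique positive functional $\alpha\rho$ whose residual (\ref{res}) has property {\rm(a)} below, and it also has properties {\rm(b)} and {\rm(c)}.

\smallskip\noindent
{\rm(a)} For every uniform observable with $n\geq2$ channels,
\be \sum_i\big|\,w(e_i)-\alpha\,\rho(e_i)\ln n\,\big|\leq5\alpha+85\,\widehat\eta(\ln n)\, . \label{a}\fe

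\noindent
{\rm(b)} If the tolerance is a constant $\varepsilon$, then for every observable, whatever the number and the ranks of its channels,
\be \big|\,\delta[\eb]\,\big|\leq13\,\varepsilon\, ,\qquad\sum_i|\delta(e_i)|\leq3\alpha+117\,\varepsilon\, . \label{b}\fe

\noindent
{\rm(c)} If the tolerance vanishes, there is a state $\sigma$ such that
\be w(e)=\alpha\,\big(\rho(e)\,s(e)+\tau(e)-\sigma(e)\big)\, . \label{c}\fe
Conversely, every non-negative function of this form obeys the rule exactly.

\smallskip\noindent
{\rm(d)} Condition (\ref{cond}) cannot be weakened. For every tolerance that violates it, there is a weighting that obeys the rule but for which no choice of $\alpha\rho$ makes the left side of (\ref{a}) uniformly $o(\ln n)$.}

\medskip
The right side of (\ref{a}) is $o(\ln n)$. So if $\alpha>0$, Carter's formula holds with a relative error, summed over all channels, that tends to zero uniformly as the capacity grows. In particular the odds within such an observer approach those of Born's rule, for one state common to all observers. If $\alpha=0$, the total weight is $o(\ln n)$.

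For a constant tolerance the alternative is sharper: either every observer weighs at most $13\varepsilon$, or the entropic law (\ref{law}) holds up to a bounded error. The weak anthropic principle, which gives equal weight to all observers, belongs to the first case, with $w=\rho$ and $\varepsilon=1$.

To prove (a), put $h=\widehat\eta(\ln n)$. Any $b\geq1$ of the channels form a $b$-subdivision $\B$ of their sum $F$, and $d(\{F\})\leq\ln n$. Hence (\ref{inv}) gives $|\delta[\B]-\delta(F)|\leq6h$. For $F=I$, using $0\leq\delta(I)=w(I)\leq\eta(0)$, this shows that
\be \big|\,\delta[\eb]\,\big|\leq7h\, . \label{unif}\fe
Now let $\A$ consist of at most $n/2$ channels, and let $\B$ consist of the rest. Then $\tau(F)\geq1/2$, and (\ref{low}) gives
\[ \delta[\A]=\delta[\eb]-\delta[\B]\leq13h-\delta(F)\leq13h+\alpha\ln2\, .\]
The channels with positive residual can be distributed among at most three such families. The sum of the $|\delta(e_i)|$ is twice the sum of these positive residuals minus $\delta[\eb]$. It is therefore at most $6\alpha\ln2+85h$, which proves (\ref{a}).

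For uniqueness, observe that any $E\neq0$ is a sum of channels of a uniform $n$-channel observable whenever $n\tau(E)$ is an integer. By (\ref{a}), the weight of those channels divided by $\ln n$ tends to $\alpha\rho(E)$, which is thereby determined.

\head{7. Channels of unequal rank.}

Suppose now that $\eta=\varepsilon$, so that (\ref{inv}) holds with bound $6\varepsilon$ for every subdivision. Let $\eb$ have $n$ channels, with $\tau(e_i)=R_i/N$ for integers $R_i$ and $N$. Treating each rank separately would give an error growing with $n$. This can be avoided by averaging, in the manner of the invariant mean method of Sz\'ekelyhidi~\cite{Sz}.

For each $i$ and each $k\geq1$, fix a $k$-subdivision of $\{e_i\}$, and let $D_i(k)$ be the sum of its residuals. For all $k$ one has
\be |D_i(k)-\delta(e_i)|\leq6\varepsilon\, ,\quad
\Big|\sum_iD_i(k)-\delta[\eb]\Big|\leq6\varepsilon\, ,\quad
\Big|\sum_iD_i(kR_i)\Big|\leq7\varepsilon\, . \label{three}\fe
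The first two inequalities are instances of (\ref{inv}). The third is an instance of (\ref{unif}), because splitting each $e_i$ into $kR_i$ equal parts produces a uniform observable with $kN$ channels.

Take $k=R_1^{a_1}\cdots R_n^{a_n}$, and average over all choices of the exponents in $\{0,\ldots,J-1\}$. For each $i$, the sum of $D_i(kR_i)-D_i(k)$ over $a_i$ telescopes. By the first inequality, the average of this difference is thus at most $12\varepsilon/J$ in absolute value. The other two inequalities then give
\[ |\delta[\eb]|\leq13\varepsilon+12n\varepsilon/J\, .\]
Letting $J\to\infty$ proves the first half of (\ref{b}).

For the second half, let $\A$ be any family, with sum $E$, and split $E$ into $k\geq2$ equal parts $E_j$. Complete both $\A$ and $\{E_j\}$ to observables by the same remainder $I-E$, if this is non-zero. The estimate just proved gives $\delta[\A]\leq\sum_j\delta(E_j)+26\varepsilon$. Applied to the observable $\{E_j,I-E_j\}$, and combined with (\ref{low}), it also gives $\delta(E_j)\leq13\varepsilon+\alpha\,s(I-E_j)$. Therefore
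\be \delta[\A]\leq\alpha\,k\ln{k\over k-\tau(E)}+13\,(k+2)\,\varepsilon\, . \label{up}\fe
Take $k=2$, and let $\A$ consist of the channels of $\eb$ with positive residual, if there are any. This yields
\[ \sum_i|\delta(e_i)|\leq2\,(2\alpha\ln2+52\varepsilon)+13\varepsilon\leq3\alpha+117\varepsilon\, ,\]
which completes the proof of (b).

The first half of (\ref{b}) characterises the rule up to a numerical factor, since any weighting with $|\delta[\eb]|\leq\varepsilon/3$ for all $\eb$ obeys it with tolerance $\varepsilon$.

\head{8. The exact rule and the departure from Born's rule.}

When $\varepsilon=0$, the residuals sum to zero over every observable. For orthogonal $E$ and $F$, both $\delta(E+F)$ and $\delta(E)+\delta(F)$ then equal $-\delta(I-E-F)$, so $\delta$ is additive. Letting $k\to\infty$ in (\ref{up}) gives $\delta(E)\leq\alpha\tau(E)$. Thus $\alpha\tau-\delta$ is non-negative and additive, with total $\alpha$, and Gleason's theorem identifies it as $\alpha\sigma$ for a state $\sigma$. This proves (\ref{c}). The converse holds because $\tau-\sigma$ sums to zero over every observable.

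The extra term can really occur. With $\sigma=\rho$, $p=\rho(e)$ and $r=\tau(e)$, the bracket in (\ref{c}) is $p\ln(1/r)+r-p$. This is affine in $p$ and non-negative at $p=0$ and $p=1$, so it defines a weighting for every state.

Its effect is nevertheless small. If $\alpha>0$, the share of a channel within a uniform observable with $n\geq2$ channels is
\be {w(e_i)\over w[\eb]}=\rho(e_i)+{1/n-\sigma(e_i)\over\ln n}\, . \label{share}\fe
At least one $\sigma(e_i)$ is as large as $1/n$. The total variation distance from the Born distribution therefore satisfies
\be {1\over2}\sum_i\Big|{w(e_i)\over w[\eb]}-\rho(e_i)\Big|\leq{1-1/n\over\ln n}\, . \label{tv}\fe
This bound is optimal, with equality when $\sigma=\rho$ and $\rho(e_1)=1$. For a sensor of a million bits it is below $1.5\times10^{-6}$.

The extra term disappears if amalgamation is also required to preserve shares. This means that, for separate uniform observables with $n,m\geq2$ channels, $\sum_jw(e_if_j)/w[\eb\times\fb]$ should equal $w(e_i)/w[\eb]$. The former quantity is given by (\ref{share}) with $\ln n$ replaced by $\ln(nm)$. Equality thus requires $\sigma(e)=\tau(e)$ whenever $\tau(e)=1/n$, and hence by additivity $\sigma=\tau$. So {\it the only non-zero weightings for which amalgamation preserves totals, and shares within uniform observables, are}
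\be w(e)=\alpha\,\tr\{\rho\,e\}\,\ln{\tr\{I\}\over\tr\{e\}}\, . \label{final}\fe
This is Carter's principle without the restriction to equal ranks. In the general case the logarithm must be computed from the rank of the individual perception, and not from the number of its alternatives.

\head{9. The limit of tolerance.}

The condition (\ref{cond}) is the one found by de Bruijn and Erd\H{o}s~\cite{dBE} for nearly subadditive sequences, where F\"uredi and Ruzsa~\cite{FR} proved it necessary. In the present setting its failure can destroy Born's rule while leaving the total weights of uniform observers intact.

Suppose that the integral diverges. We may replace $\eta(t)$ by $\min\{\eta(t),t\}$, for which it still diverges. Indeed, either the two functions agree for large $t$, or $\eta(T)\geq T$ for arbitrarily large $T$, and then each interval $[T,2T]$ contributes at least $1/2$. Define
\[ \phi(x)={1\over2}+{1\over2}\sin\int_1^{\max\{x,1\}}\eta(t)\,{{\rm d}t\over t^2}\, .\]
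Choose $E$ with $\tau(E)=1/2$, and take the states $\rho_1(e)=2\tau(Ee)$ and $\rho_2(e)=2\tau((I-E)e)$, where $\tau$ is the normalised trace. Consider the weighting
\be w(e)=s(e)\,\Big(\phi(s(e))\,\rho_1(e)+\big(1-\phi(s(e))\big)\,\rho_2(e)\Big)\, .\fe
With $\theta(x)=x\phi(x)$, $x_i=s(e_i)$ and $y_j=s(f_j)$, its discrepancy under amalgamation is
\be \sum_{i,j}\big(\theta(x_i+y_j)-\theta(x_i)-\theta(y_j)\big)\,(\rho_1-\rho_2)(e_if_j)\, . \label{disc}\fe
Since $|\phi'(t)|\leq\eta(t)/2t^2$ almost everywhere, we have for $x,y>0$
\[ x\,|\phi(x+y)-\phi(x)|\leq{y\,\eta(x+y)\over2\,(x+y)}\, .\]
Adding the same inequality with $x$ and $y$ exchanged gives $|\theta(x+y)-\theta(x)-\theta(y)|\leq\eta(x+y)/2$, which is also trivially true if $xy=0$. The absolute values of the last factors in (\ref{disc}) sum to at most 2, so the rule (\ref{rule}) is obeyed.

Every uniform observable now has total weight exactly $\ln n$. Yet if $n$ is even and $E$ is a sum of channels, the share of those channels is $\phi(\ln n)$. As $n$ runs through the even integers, the argument of the sine tends to infinity in steps that tend to zero, because $\eta(t)\leq t$. The share therefore comes arbitrarily close to both 0 and 1 infinitely often, and cannot converge to any $\rho(E)$. This proves (d).

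\head{10. Illustration.}

In the example of~\cite{C05}, a cat has two equally likely mind states and its master has four, so their weights are 1 and 2 bits. The amalgamated observer has eight channels and weighs 3 bits, as the rule requires. One might have thought Shannon entropy a better measure than capacity. However, the joint distribution in that example has probabilities $1/4,1/4,1/8,1/8,1/8,1/8,0,0$, and entropy $5/2$ bits. Half a bit would be lost merely by describing the pair as one observer.

To see the effect of unequal ranks, suppose that the sleeping cat can have either of two dreams, each occupying half of its sleeping subspace, with probabilities $3/8$ and $1/8$. Formula (\ref{final}), in bit units, gives the following values.

\begin{center}
\begin{tabular}{l|c|c|c|c}
Perception & $\tau$ & gross probability & weight & net probability\\ \hline
Cat awake & $1/2$ & $1/2$ & $1/2$ & $1/7$\\
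Cat dreams of mice & $1/4$ & $3/8$ & $3/4$ & $3/14$\\
Cat dreams of dogs & $1/4$ & $1/8$ & $1/4$ & $1/14$\\
Master (each of four) & $1/4$ & $1/4$ & $1/2$ & $1/7$
\end{tabular}
\end{center}

The waking perception keeps its previous weight of half a bit. A count of channels would have raised it to ${1\over2}\log_23$, although nothing about that perception has changed. The prescription $\rho(e_i)\ln n$ is in fact additive under amalgamation, so the assumption that a weight depends only on the eventuality concerned is essential to the theorem. Positivity is essential too: without it, $s(e)$ in (\ref{law}) could be replaced by the exponent of 2 in the prime factorisation of $\tau(e)$.

\head{11. Cosmological application and limitations.}

Gleason's theorem is the only step that needs non-commuting eventualities. One might prefer to define weights only on a Boolean algebra of privileged perceptibles, in which every non-zero member admits a $k$-subdivision for every $k$. Parts (a) to (c) then remain valid, with $\rho$ and $\sigma$ finitely additive probability measures. The observable $\hb$ of Section 4 is obtained in this case by subdividing the non-zero products $f_ag_b$.

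The argument also extends to the algebra found by Chandrasekaran, Longo, Penington and Witten~\cite{CLPW} for an observer in de Sitter space. This is a factor of type ${\rm II}_1$, whose normalised trace $\tau$ represents empty de Sitter space. Adjoin spare registers to it as before, and impose the rule on all its separate observables. By the theorem of Christensen and Yeadon~\cite{Chr,Yea}, every finitely additive probability measure on the projections of such a factor extends to a state. With this in place of Gleason's theorem, the same proofs give (\ref{a}) and (\ref{b}) for all observables whose channels have rational trace. The weight per unit Born probability is then the logarithm of the rarity of the perception in empty space.

The restriction to rational traces cannot simply be dropped. Following Dar\'oczy and Maksa~\cite{DM}, let $D$ be a non-zero derivation of the real field. Then $w(e)=D(\tau(e))^2/\tau(e)$ obeys the rule exactly and vanishes at rational traces, but is not identically zero.

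The theorem bears on two questions of principle. A weight proportional to the number of branches, whose consequences were criticised by Leslie~\cite{Leslie}, is incompatible with every tolerance satisfying (\ref{cond}), as is any growth faster than logarithmic. Also, by (\ref{med}), uniform observers of equal capacity have nearly equal weight wherever they are situated. Suppressing Boltzmann brains by location dependent factors, as in~\cite{Page}, therefore requires either giving up the rule or restricting the eventualities to which it applies.

Several things have not been shown. The amalgamation rule is itself a postulate, and would be rejected by anyone who holds that duplicate observers count only once. It does not say which eventualities are perceptions. The proof needs arbitrarily large spare registers and deals only with projections, and for unequal ranks it needs a bounded tolerance. The bounds (\ref{a}) and (\ref{b}), whose constants I have not optimised, are absolute, so they give no relative accuracy for extremely rare perceptions. For those one needs the stronger hypotheses that lead to (\ref{final}).

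\end{document}
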